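\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\def\C{\mathbb{C}}
\def\Q{\mathbf{Q}}
\def\P{\mathbb{P}}
\def\w{\omega}
\def\E{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\hC{\widehat{\mathbf{C}}}
\def\hV{\widehat{V}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{\bf Embedded $\mathbf{Q}$-Resolutions for Singularities of Yomdin-L\^e Type with Arbitrary Tangent Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
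\maketitle

\begin{abstract}
Mart\'in-Morales lifted embedded $\Q$-resolutions of a reduced plane curve to the Yomdin-L\^e surface singularities with that tangent cone. We prove a lifting theorem for germs $f_m+f_{m+k}+\cdots$ in any dimension, for any weights, and for any tangent cone, possibly non-reduced or with non-isolated singularities. The only hypothesis is a transversality condition on $f_{m+k}$, which is also necessary when only points of non-transversality are blown up. We then study which of the divisors obtained appear on every embedded $\Q$-resolution. For Yomdin-L\^e surfaces these are, leaving the first one aside, exactly the lifts of the rupture divisors. As an application, the Jordan form of the monodromy of weighted Yomdin-L\^e singularities is computed in every dimension $n\ge2$.
\end{abstract}

\section*{Introduction}

Let $(V,0)\subset(\C^{n+1},0)$ be a hypersurface singularity defined by a holomorphic germ $f$. Fix a vector $\w$ of $n+1$ positive integers with $\gcd(\w)=1$, and write
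$$
f=f_m+f_{m+k}+f_{m+k+1}+\cdots,\qquad f_m\neq0,\quad k\ge1,
$$
where $f_i$ is $\w$-homogeneous of degree $i$. The first two terms define divisors $\bC$ and $\bD$ in the weighted projective space $\P^n_\w$, regarded as an orbifold. We call $\bC$ the \emph{tangent cone}; $\Sing(\bC)$ is the projectivized critical locus of $f_m$. The germ is a \emph{weighted Yomdin-L\^e singularity} if $\Sing(\bC)\cap\bD=\emptyset$, which forces $\Sing(\bC)$ to be finite. If moreover $n=2$ and $\w=(1,1,1)$, it is a \emph{Yomdin-L\^e surface singularity} (YLS), called superisolated when $k=1$.

Artal \cite{Artal94} found an embedded resolution of superisolated surface singularities. For every YLS, Mart\'in-Morales \cite{MM14} constructed an embedded $\Q$-resolution, that is, one whose ambient space may have abelian quotient singularities. After the blow-up of the origin, it has one weighted blow-up for each weighted blow-up in a $\Q$-resolution of $\bC$. According to \cite{MM14}, the thesis \cite{MMthesis} applies the same technique to superisolated singularities in higher dimension and to weighted Yomdin-L\^e surfaces. In all these cases $\Sing(\bC)$ is finite. Milnor numbers and monodromy zeta functions have been computed without a full resolution for larger classes \cite{ABLM,GLM97,Melle}; in particular, Melle-Hern\'andez treats non-reduced tangent cones of surfaces under a transversality condition. See the survey \cite{Artal25} and the recent paper \cite{AGGL} for the present state of the subject.

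Here nothing is assumed about $n$, $\w$ or $\bC$. Let $\varrho:Y\to\P^n_\w$ be an embedded $\Q$-resolution of $\bC$ by $r$ weighted blow-ups with smooth centers $Z_1,\dots,Z_r$, as in Definition~\ref{tower}. Centers of codimension one are allowed, and they take care of the multiple components. Write
$$
\varrho^*\bC=\hC+\sum_{a=1}^r m_a\E_a,\qquad \E=\E_1+\dots+\E_r .
$$
We say that $\bD$ is \emph{transversal to $\varrho$} if, at every point of $\E$ through which it passes, $\varrho^*\bD$ is smooth and transversal to the stratum of $\hC+\E$. If the centers lie over $\Sing(\bC)$ and this set is finite, this is just the Yomdin-L\^e condition. If $\w=(1,\dots,1)$, it holds for every $f_m$ and a general $f_{m+k}$, by Bertini's theorem.

\begin{main}\label{A}
There is a map $\rho:X\to\C^{n+1}$, depending only on $f_m$, $k$ and $\varrho$, composed of the $\w$-blow-up of the origin and of $r$ weighted blow-ups with centers $Z_1,\dots,Z_r$, with the following properties.
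\begin{enumerate}
\item If $\bD$ is transversal to $\varrho$, then $(V,0)$ is an isolated singularity and $\rho$ is an embedded $\Q$-resolution of it. The total transform is
$$
\rho^*V=\hV+mE_0+\sum_{a=1}^r\frac{(m+k)\,m_a}{k_a}\,E_a ,
$$
where $k_a$ is given in Proposition~\ref{mult}; it is $\gcd(k,m_a)$ if the generic isotropy of $\E_a$ is trivial.
\item Suppose that each $Z_a$ lies in the locus of non-transversality of the total transform of $\bC$. Then, conversely, if $\hV$ is smooth and transversal to the strata of the exceptional divisor in the charts of $X$, the divisor $\bD$ is transversal to $\varrho$.
\end{enumerate}
\end{main}

The main theorem of \cite{MM14} is the case of part (1) where $n=2$, $\w=(1,1,1)$, $\bC$ is reduced and the centers are points. Our rule for the weights is taken from there, as is the use of non-normalized charts. The new issue is that $\bD$ meets the centers. The strict transform is then no longer a suspension $z^k+h(x)$, and it could be singular at points of $E_a$ far from $E_0$, which no later blow-up would touch.

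The resolution of \cite{MM14} is called optimal there because its divisors, except perhaps $E_0$, can be made to contribute to the monodromy. This does not compare it with other resolutions. Call an exceptional divisor \emph{essential} if it appears as a divisor on every embedded $\Q$-resolution of $(V,0)$. Recall that a \emph{rupture divisor} of a plane curve germ is an exceptional curve of its minimal embedded resolution that meets the rest of the total transform in at least three points.

\begin{main}\label{B}
Assume that the centers lie over $\Sing(\bC)$ and that $\bD$ is transversal to $\varrho$.
\begin{enumerate}
\item If $K_Y+\hC+\E$ is big, then $E_0$ is essential. If it is ample, then $E_0,\dots,E_r$ are all essential.
\item For a YLS and $a\geq1$, the divisor $E_a$ is essential if and only if $\E_a$ is a rupture divisor.
\item For a YLS such that $\bC$ has no nodes and $\P^2\setminus\bC$ is of log general type, the least number of exceptional divisors of an embedded $\Q$-resolution is one plus the number of rupture divisors of the singular points of $\bC$.
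\end{enumerate}
\end{main}

We do not decide when $E_0$ is essential if the complement of $\bC$ is not of log general type. Nor do we find the least number of divisors when there are nodes; Example~\ref{examples} shows that Theorem~\ref{A} can then give far fewer than \cite{MM14}.

The resolution yields a formula that determines the Jordan form of the monodromy for every germ in Theorem~\ref{A}(1), see Proposition~\ref{general}. It takes a closed form when $\Sing(\bC)$ is finite. Let $\cH$ be the direct sum of the vanishing cohomology groups of $f_m|_{\{f_{m+k}=1\}}$ at the singular points of its zero fiber. It has two commuting monodromies $A$ and $B$, obtained by turning the values of $f_m$ and of $f_{m+k}$, respectively, once around $0$. Let $J_j(\alpha,\beta)$ be the number of Jordan blocks of size $j$ of $A$ on the joint generalized eigenspace $\cH_{\alpha,\beta}$. Let $\Delta_i$ be the characteristic polynomial of the monodromy on $H^i(\{f_m=1\})$, and let $b_\lambda$ be the multiplicity of $\lambda$ as a root of $\Delta_{n-1}$.

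\begin{main}\label{C}
Let $(V,0)$ be a weighted Yomdin-L\^e singularity with $n\ge2$. The characteristic polynomial of its monodromy is $\det(\tau-AB)\,\Delta_n(\tau)/\Delta_{n-1}(\tau)$. For every $\lambda$ and every $j\geq2$, the number of Jordan blocks of size $j$ with eigenvalue $\lambda$ is
$$
J_j(f;\lambda)=\sum_{\alpha\beta=\lambda,\ \beta\neq1}J_j(\alpha,\beta)+J_{j-1}(\lambda,1)-\delta_{j,2}\,b_\lambda .
$$
\end{main}

The formula for the characteristic polynomial is of the type found by Stevens and Siersma \cite{Siersma,Stevens}. The Jordan form of superisolated surface singularities is due to Artal \cite{Artal94}, and the blocks of size two for the eigenvalue $1$ of a YLS to Mart\'in-Morales \cite{MM15}. There are analogous results for the monodromy at infinity \cite{GN}. Dimca and Saito \cite{DS} observed that a formula for unweighted Yomdin-L\^e singularities should follow from the version of Steenbrink's conjecture for spectral pairs \cite{NS}. Proposition~\ref{general} is close to the motivic version of that conjecture \cite{GLM06}, from which we borrow the use of normal bundles and of a convolution. What we add on this point is the closed formula.

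In \S\ref{s1} we recall weighted blow-ups and the weight filtration of the Milnor fiber. In \S\ref{s2} the resolution of the tangent cone is prepared, and in \S\ref{s3} it is lifted. Theorems~\ref{B} and~\ref{C} are proved in \S\ref{s4} and \S\ref{s5}.

\section{Preliminaries}\label{s1}

\subsection{Orbifolds and weighted blow-ups}

An \emph{embedded $\Q$-resolution} of $(V,0)$ is a proper map $X\to(\C^{n+1},0)$, an isomorphism outside $\Sing(V)$, such that $X$ is locally the quotient of $\C^{n+1}$ by a finite diagonal group and the total transform is given there by a monomial.

It is convenient to remember the charts. By an \emph{orbifold} we mean a smooth separated Deligne--Mumford stack whose isotropy groups are abelian and generically trivial. Smoothness, equations and multiplicities are read in charts unless otherwise stated. Cohomology is that of the underlying space, with complex coefficients. Normal crossing divisors have smooth components. Their \emph{strata} are the sets of points lying on a given collection of components and on no other. We write $l(S)$ for the number of components containing a stratum $S$.

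A function $\varphi$ is \emph{transversal} to such a divisor at $y$ if either $\varphi(y)\ne0$, or $d\varphi$ is non-zero on the tangent space at $y$ of the stratum through $y$. Suppose that the exceptional divisor of an orbifold modification over the origin has normal crossings, and that the equation of the strict transform is transversal to it. Then the underlying space is an embedded $\Q$-resolution. Indeed, each component has a local equation that is an eigenfunction of the isotropy group, and these equations can be completed to a coordinate system of eigenfunctions.

A \emph{weighted center} is a smooth connected closed subspace $Z$ together with ideals $I_j$ of the following local form. There are coordinates with $Z=\{x_1=\dots=x_c=0\}$, and positive integers $p_1,\dots,p_c$, such that $I_j$ is generated by the monomials $x_1^{\gamma_1}\cdots x_c^{\gamma_c}$ with $\sum p_i\gamma_i\ge j$. We allow $c=1$, and the $p_i$ need not be coprime. Put $x''=(x_{c+1},\dots)$. Over a chart, the \emph{weighted blow-up} is
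\begin{equation}\label{blowup}
\big[\{(\sigma,x',x'')\mid x'=(x'_1,\dots,x'_c)\neq0\}\big/\C^*\big],\qquad x_i=\sigma^{p_i}x_i',
\end{equation}
where $\C^*$ acts with weights $(-1,p,0)$, see \cite{ATW,Wlodarczyk}. It is an orbifold, proper over the original one, with exceptional divisor $\{\sigma=0\}$. The usual charts are the slices $x_i'=1$.

The center is \emph{adapted} to a normal crossing divisor, the \emph{boundary}, if the coordinates can be chosen so that the boundary components are coordinate hyperplanes. Their equations are then called \emph{boundary coordinates}. By \eqref{blowup}, the strict transforms of the components and the exceptional divisor again have normal crossings. Strict transforms of exceptional divisors keep their names.

\subsection{Weights of the Milnor fiber}

Let $N$ be an algebraic variety or orbifold, and let $\varphi:N\to\C^*$ be homogeneous of non-zero degree for some $\C^*$-action on $N$. Then $\varphi$ is a fibration, and we put
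$$
\cl{N,\varphi}=\sum_{i,w,\lambda}(-1)^i\dim\Gr^W_wH^i_c(\varphi^{-1}(1))_\lambda\;v^w[\lambda].
$$
Here $v$ is a variable, and $[\lambda]$ is a formal symbol recording the eigenvalue of the monodromy, with $[1]=1$. Put also $\cl N=\sum(-1)^i\dim\Gr^W_wH^i_c(N)\,v^w$. Both symbols are additive. They are multiplied by $v^2-1$ on passing to a line bundle with its zero section removed.

If $\varphi$ is a germ with an isolated singularity in $n+1$ variables, define $\psi(\varphi)$ in the same way from the ordinary cohomology of its Milnor fiber. Put $n_\lambda=n$ for $\lambda\ne1$, and $n_1=n+1$. On the generalized $\lambda$-eigenspace of $H^n$, the weight filtration is the monodromy filtration centered at $n_\lambda$ \cite{Steenbrink}. Hence, if $h_{w,\lambda}$ is the coefficient of $v^w[\lambda]$ in $(-1)^n(\psi(\varphi)-1)$,
\begin{equation}\label{blocks}
J_j(\varphi;\lambda)=h_{n_\lambda+j-1,\lambda}-h_{n_\lambda+j+1,\lambda}.
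\end{equation}

Take an embedded $\Q$-resolution of $\varphi$ given by an orbifold as above. For a stratum $S$ of the total transform, let $N_S$ be the fiber product over $S$ of the punctured normal bundles of the components containing $S$. The initial form of $\varphi$ along $S$ is a function $\varphi_S:N_S\to\C^*$.

\begin{prop}\label{DL}
One has $\psi(\varphi)=\sum_S(-1)^{l(S)-1}\cl{N_S,\varphi_S}$, where $S$ runs over the strata lying over the origin. If $S$ is contained in the strict transform, its term equals $(1-v^2)^{l(S)-1}\cl S$.
\end{prop}

\begin{proof}
For manifolds this is the formula of Denef and Loeser \cite{DL}. In general, consider the semistable reduction, that is, the normalization of the base change $\varphi=\tau^e$ for a sufficiently divisible $e$. It is a $V$-manifold with reduced normal crossing special fiber, and it computes Steenbrink's mixed Hodge structure \cite{MM16}. The semisimple part of the monodromy acts by the deck transformation. Along the preimage $\widetilde S$ of $S$, the cohomology sheaves of the nearby cycles are constant, equal to the exterior powers of $\mathbb Q(-1)^{l(S)-1}$. So $S$ contributes $(1-v^2)^{l(S)-1}$ times the class of $\widetilde S$ with its deck action.

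In a chart, the points of $\widetilde S$ over a point of $S$ are the connected components of a level set of the monomial $\varphi_S$. Thus $\widetilde S$ is the quotient of $\varphi_S^{-1}(1)$ by a connected torus of dimension $l(S)-1$ acting with finite stabilizers. This gives the formula. On the strict transform one exponent of the monomial is $1$, so $\widetilde S=S$.
\end{proof}

If $S$ is the open stratum of an exceptional divisor $E$, we write $F_E=\varphi_S^{-1}(1)=\widetilde S$. Its birational type depends only on the valuation defined by $E$.

\section{Preparations for the \textbf{Q}-Resolution}\label{s2}

The charts of $\P^n_\w=[(\C^{n+1}\setminus0)/\C^*]$ are the slices where one coordinate is $1$. Let $h$ and $g$ be the restrictions of $f_m$ and $f_{m+k}$ to a chart. Pull-backs of functions are denoted by the same letters.

\begin{defi}\label{tower}
Put $Y_0=\P^n_\w$ and $\bC_0=\bC$. For $a=1,\dots,r$, let $\varpi_a:Y_a\to Y_{a-1}$ be the blow-up of a weighted center $Z_a$ contained in the support of $\bC_{a-1}$ and adapted to the boundary $\E_1+\dots+\E_{a-1}$. Let $\E_a$ be its exceptional divisor, let $\nu_a\ge1$ be the weighted order of $\bC_{a-1}$ along $Z_a$, and put $\bC_a=\varpi_a^*\bC_{a-1}-\nu_a\E_a$.

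The \emph{locus of non-transversality} $NT_a\subset Y_a$ is the set of points where a local equation $H$ of $\bC_a$ is not transversal to the boundary. If $NT_r=\emptyset$, we call the composition $\varrho:Y=Y_r\to\P^n_\w$ an \emph{embedded $\Q$-resolution of $\bC$ by weighted blow-ups}. We then put $\hC=\bC_r$ and $\Sigma=\varrho(\E)$.
\end{defi}

\begin{remark}\label{exists}
There is always such a resolution with $\Sigma=\Sing(\bC)$. The canonical embedded desingularization \cite{BM} of the reduced cone in $\C^{n+1}\setminus0$ is $\C^*$-equivariant, so it descends to $\P^n_\w$. Afterwards one takes the strict transforms of the multiple components as centers with $c=1$.

The resolutions of plane curves used in \cite{MM14} are also of this kind. The normalized charts there differ from ours by powers of boundary coordinates, which only rescales the weights.
\end{remark}

In these terms, $\bD$ is transversal to $\varrho$ when $g$ is transversal to $\hC+\E$ at every point of $\E$. This is a condition on the last space only. The key observation is that it controls all the intermediate ones, where $\bC_a$ may be very singular.

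\begin{lemma}\label{descent}
Assume that $\bD$ is transversal to $\varrho$.
\begin{enumerate}
\item Let $y$ be a point of the boundary of $Y_a$ with $H(y)=g(y)=0$, and let $S$ be its boundary stratum. Then $dH+\tau\,dg\neq0$ on $T_yS$ for every $\tau\in\C^*$.
\item Let $y\in Z_a$ with $g(y)=0$, and let $S$ be its boundary stratum in $Y_{a-1}$. Then $dg\ne0$ on $T_y(S\cap Z_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tilde y\in Y$ over $y$. In both cases $\tilde y\in\E$. So $dg\neq0$ on $T_{\tilde y}S'$, where $S'$ is the stratum of $\hC+\E$ through $\tilde y$.

The preimage in $Y$ of a boundary component, of the support of $\bC_a$, or of $Z_a$ is a union of components of $\hC+\E$. If such a preimage contains $\tilde y$, it therefore contains $S'$. In case (1), it follows that the germ of $S'$ maps to $S$ and that $H$ vanishes identically on it. Hence $(dH+\tau\,dg)|_S$ pulls back to $\tau\,dg|_{S'}$, which is not zero at $\tilde y$. In case (2), the germ of $S'$ maps to the smooth space $S\cap Z_a$, and we pull back $dg$.
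\end{proof}

To obtain integer weights, we enlarge the charts without changing the underlying spaces. Let $Y_a'$ be the orbifold obtained from $Y_a$ by extracting a $k$-th root of each of $\E_1,\dots,\E_a$. Its charts are obtained by writing every boundary coordinate as $x_i=y_i^k$.

\begin{lemma}\label{roots}
The induced map $Y_a'\to Y'_{a-1}$ is an adapted weighted blow-up. The weight of $y_i$ is $p_i$ if $x_i$ is a boundary coordinate, and the weight of any other $x_i$ is $kp_i$ $(i\le c)$. The weighted order of $\bC_{a-1}$ is $k\nu_a$.
\end{lemma}

\begin{proof}
Put $p_i=0$ for $i>c$. A function on a chart of $Y'_{a-1}$ is uniquely a sum $\sum\varphi_\gamma(x)y^\gamma$ with $0\le\gamma_i<k$. Its order for the stated weights is the minimum of $k\,\mathrm{ord}(\varphi_\gamma)+\sum p_i\gamma_i$. A change of adapted coordinates multiplies each $y_i$ by a unit depending only on $x$. So these orders define a global weighted center, and the order of $\bC_{a-1}$ is $k\nu_a$.

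Let $\sigma_1$ be the exceptional coordinate in the presentation \eqref{blowup} of its blow-up. The substitutions $\sigma=\sigma_1^k$, and $x_i'=(y_i')^k$ for the boundary coordinates, identify this blow-up with $Y_a'$ over the chart. These identifications are the identity on a dense open set, so they glue.
\end{proof}

From now on we replace $Y_a$ by $Y_a'$, and $p_i$ denotes the new weights. The numbers $\nu_a$ and $m_a$ keep their original meaning. Thus $\bC_{a-1}$ has order $k\nu_a$ along $Z_a$, and $\E_a$ has multiplicity $km_a$. Restrictions of functions to strata do not change, so neither do the transversality conditions. On a chart of $Y_a$ we have
\begin{equation}\label{hM}
h=M^kH,
\end{equation}
where $M$ is an equation of $\sum_{b\le a}m_b\E_b$ and $H$ is an equation of $\bC_a$.

\section{Construction of the Embedded \textbf{Q}-Resolution}\label{s3}

The first step is immediate from \eqref{blowup}.

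\begin{lemma}[Step 0]\label{step0}
The $\w$-blow-up $X_0$ of the origin is the total space of $L_0=\mathcal O(-1)$ over $\P^n_\w$, and its exceptional divisor $E_0$ is the zero section. If $z_0$ is the fiber coordinate over a chart, then $f=z_0^m(h+z_0^ku)$ with $u\equiv g\pmod{z_0}$.
\end{lemma}

Let $L_a$ be the pull-back of $L_0$ to $Y_a$, twisted by $-\sum_{b\le a}m_b\E_b$. It has a fiber coordinate $z$ with $z_0=Mz$. Let $U_a$ be its total space. By Lemma~\ref{step0} and \eqref{hM}, on $U_a$
\begin{equation}\label{eqf}
f=M^{m+k}z^m\,(H+z^ku),\qquad u\equiv g\pmod{Mz}.
\end{equation}

\begin{prop}[Step $a$]\label{stepa}
There are weighted blow-ups $X_a\to X_{a-1}$, $a=1,\dots,r$, with centers $Z_a$ and exceptional divisors $E_a$, such that:
\begin{enumerate}
\item The preimage of the origin in $X_a$ is the normal crossing divisor $E_0+\dots+E_a$.
\item $U_a$ is open in $X_a$, and $E_0$ is its zero section. For $b\geq1$, the set $E_b\cap U_a$ is the preimage of $\E_b$.
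\item $X_a=U_a\sqcup T_1\sqcup\dots\sqcup T_a$. Here $T_b$ consists of the points of $U_{b-1}\setminus E_0$ over $Z_b$, together with one point of $E_b$ over each point of $Z_b$, called a \emph{vertex}. The map $X_a\to X_b$ is an isomorphism near $T_b$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $a$. Regard $Z_a\subset Y_{a-1}=E_0$ as a subspace of $U_{a-1}$; it is compact, hence closed in $X_{a-1}$. Give it the ideals $\sum_{i\geq0}I_{j-i\nu_a}z^i$. They do not depend on the trivialization of $L_{a-1}$. They define a center with weights $(p_1,\dots,p_c,\nu_a)$ in the coordinates $(x_1,\dots,x_c,z)$, adapted to $E_0+\dots+E_{a-1}$. Let $X_a$ be its blow-up. Then (1) holds.

Over a chart of $U_{a-1}$, the blow-up is the quotient of $\{(x',z')\neq0\}$ by $\C^*$, with
\begin{equation}\label{lift}
x_i=\sigma^{p_i}x_i'\quad(i\le c),\qquad z=\sigma^{\nu_a}z' .
\end{equation}
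The open set $\{x'\ne0\}$ is the total space of $\varpi_a^*L_{a-1}(-\nu_a\E_a)$, with fiber coordinate $z'$. This bundle is $L_a$, because the new $M$ is $\sigma^{\nu_a}$ times the old one. The strict transform $\{z'=0\}$ of $E_0$ lies in this open set, and (2) follows.

The complement $T_a=\{x'=0\}$ consists of the points with $\sigma\neq0$, which are those of $U_{a-1}\setminus E_0$ over $Z_a$, and of the vertices $\sigma=0$. It is disjoint from $E_0$, which contains all the later centers. This proves (3).
\end{proof}

Put $X=X_r$ and $E=E_0+\dots+E_r$, and let $\rho:X\to\C^{n+1}$ be the composition. It is proper and an isomorphism outside the origin. Only $f_m$, $k$ and $\varrho$ have been used to define it. The strict transform $\hV$ has equation $H+z^ku$ on $U_a$, since this function does not vanish identically on any $E_b$.

\begin{theo}\label{resolution}
If $\bD$ is transversal to $\varrho$, then the equation of $\hV$ is transversal to $E$ at every point of $E$. The converse holds if $Z_a\subset NT_{a-1}$ for all $a$.
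\end{theo}

\begin{proof}
By Proposition~\ref{stepa} there are three kinds of points in $E$. We determine when transversality fails at each of them.

\smallskip
(i) \emph{Points of $E_0=Y$.} The stratum is a stratum of $\E$, and the equation of $\hV$ restricts to $H$. Transversality holds because $NT_r=\emptyset$.

\smallskip
(ii) \emph{Points $(y,z)$ of some $U_a$, with $z\ne0$ and $y$ in the boundary of $Y_a$.} The stratum is locally $S\times\C^*$, where $S$ is the stratum of $y$. Since $M$ vanishes on $S$, the equation restricts to $H+z^kg$. Its derivative in $z$ is $kz^{k-1}g$. So transversality fails exactly when
\begin{equation}\label{bad2}
H(y)=g(y)=0\qquad\text{and}\qquad dH+z^kdg=0\ \text{ on }T_yS .
\end{equation}

(iii) \emph{The vertex over a point $y\in Z_a$.} Let $H$ be the equation of $\bC_{a-1}$, and $S$ the boundary stratum of $y$ in $Y_{a-1}$. In the chart $z'=1$ of \eqref{lift}, the equation of $\hV$ is $H'+u$, where
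$$
H'=\sigma^{-k\nu_a}H(\sigma^{p_1}x_1',\dots,\sigma^{p_c}x'_c,x''),\qquad u|_{\sigma=0}=g(0,x'').
$$
As $H$ vanishes on $Z_a$, the function $H'$ vanishes on $\{x'=0\}$. So the vertex lies on $\hV$ if and only if $g(y)=0$.

The tangent space of its stratum is the direct sum of $T_y(S\cap Z_a)$ and of the span of the vectors $\partial/\partial x_i'$, where $i\leq c$ and $x_i$ is not a boundary coordinate. On the first summand $d(H'+u)=dg$. On $\partial/\partial x'_i$ this differential takes the value $\partial H/\partial x_i(y)$ if $p_i=k\nu_a$, and $0$ otherwise. Hence a failure of transversality implies
\begin{equation}\label{bad3}
g(y)=0\qquad\text{and}\qquad dg=0\ \text{ on }T_y(S\cap Z_a).
\end{equation}
If $y\in NT_{a-1}$, these derivatives of $H$ vanish, and failure is equivalent to \eqref{bad3}.

\smallskip
If $\bD$ is transversal to $\varrho$, Lemma~\ref{descent} excludes \eqref{bad2} and \eqref{bad3}. This proves the first assertion.

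For the converse, we know that \eqref{bad3} never holds. We claim that $g$ is transversal to the boundary of $Y_a$ at every point of that boundary. Outside $\E_a$ this follows by induction on $a$. On $\E_a$ one has $g=g(0,x'')$, and the stratum of a point over $y\in Z_a$ maps submersively to $S\cap Z_a$. So the claim follows from the failure of \eqref{bad3}.

It remains to consider $y\in\E\cap\hC$ with $g(y)=0$. Let $S$ be its stratum of $\E$. Both $dH$ and $dg$ are non-zero on $T_yS$. They are not proportional, for otherwise \eqref{bad2} would hold at some point $(y,z)\in U_r$ with $z\neq0$. Thus $dg\neq0$ on $T_y(S\cap\hC)$.
\end{proof}

Consider a general point of $\E_a$ in the original orbifold $Y$, before Lemma~\ref{roots} was applied. Its isotropy group is cyclic, say $\mu_{d_a}$. It acts on a suitable equation $x$ of $\E_a$ and on $z_0$ by $(x,z_0)\mapsto(\xi x,\xi^{e_a}z_0)$, for some integer $e_a$.

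\begin{prop}\label{mult}
On the space underlying $X$, the multiplicity of $E_0$ in $\rho^*V$ is $m$. That of $E_a$ is $(m+k)m_a/k_a$, where $k_a=\gcd(kd_a,\,m_a-ke_a)$.
\end{prop}

\begin{proof}
The generic isotropy of $E_0$ is trivial, so the first assertion follows from \eqref{eqf}. The order along $E_a$ in the charts is the monomial valuation with $x\mapsto k$ and $z_0\mapsto m_a$. Its value on $f$ is $(m+k)m_a$. The invariant Laurent monomials in $x,z_0$ are generated by $x^{d_a}$ and $z_0x^{-e_a}$. So its values on the functions of the underlying space generate $k_a\mathbb Z$.
\end{proof}

Transversality is an open condition and $\rho$ is proper. So, under the hypothesis of Theorem~\ref{resolution}, $\hV$ is smooth over a neighborhood of the origin and the singularity is isolated. This completes the proof of Theorem~\ref{A}.

If $\w=(1,\dots,1)$, then $e_a=0$, and $\overline m_a=m_a/d_a$ is the multiplicity of $\E_a$ on the underlying space. The multiplicity of $E_a$ becomes $(m+k)\overline m_a/\gcd(k,\overline m_a)$, as in \cite{MM14}.

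\begin{ex}\label{examples}
(1) For $f=(x_0\cdots x_n)^2+\sum x_i^{2n+2+k}$, take the $n+1$ hyperplanes as centers. The Fermat hypersurface is transversal to all their intersections, and we obtain a resolution with $n+2$ divisors.

(2) Let $\bC$ consist of $m$ general lines in $\P^2$, and let $\bD$ be general. Taking $m-1$ of the lines as centers gives a resolution with $m$ divisors. The resolution of \cite{MM14} has at least $1+\binom m2$.

(3) The germ $(x+z^2)(y+z^2)+z^N$, $N\ge5$, has $f_2=xy$ and $f_3=z^2(x+y)$, and is of type $A_{N-1}$. So without a hypothesis on $\bD$, the pair $(\bC,\bD)$ does not even determine the Milnor number, although $f_2+f_3$ has an isolated singularity.
\end{ex}

\begin{remark}\label{st}
The following notation is used in the remaining sections. Write $L^\times=\C^{n+1}\setminus0$ for $L_0$ minus its zero section, and $L^\times_S$ for its pull-back to a space $S$ over $\P^n_\w$. If $S\subset\E$ is a stratum of $\hC+\E$, put $R_S=N_S\times_SL^\times_S$. This space carries two functions: the initial form $s=z_0^mh_S$ of $f_m$, which has no zeros, and $t=z_0^{m+k}g=f_{m+k}$.

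Suppose that $S\not\subset\hC$. Consider the two pieces $\{z=0\}$ and $\{z\ne0\}$ of $U_r|_S$, and over each of them the product of the punctured normal bundles of the components of $E$ containing it. The substitution $z_0=Mz$ identifies both products with $R_S$. By \eqref{eqf}, the initial form of $f$ is $s$ on the first one and $s+t$ on the second one.
\end{remark}

\section{The Essential Divisors}\label{s4}

In this section $\Sigma=\Sing(\bC)$ and $\bD$ is transversal to $\varrho$. We use two kinds of differential forms to prevent a divisor from being contracted. The first are logarithmic.

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Call a $d$-canonical form on the complement of $V$ \emph{logarithmic} if it has poles of order at most $d$ along the reduced total transform in an embedded $\Q$-resolution. All such pairs are log canonical, so this does not depend on the resolution.

Let $\zeta_0,\dots,\zeta_n$ be logarithmic, with $\zeta_0$ having a pole of order exactly $d$ along $E_a$. We claim that $E_a$ is essential if the functions $\zeta_i/\zeta_0$, $i\geq1$, are algebraically independent on $E_a$. Indeed, let $Z$ be the center of $E_a$ on another resolution $X'$, with reduced total transform $\Delta'$. After taking powers, $d(K_{X'}+\Delta')$ is Cartier. Near a general point of $Z$ write $\zeta_i=c_i\zeta$, where $\zeta$ is a generator and the $c_i$ are holomorphic. The pole of $\zeta$ along $E_a$ has order at most $d$, so $c_0$ does not vanish identically on $Z$. Hence the functions $c_i/c_0$ on $E_a$ come from $Z$, and $\dim Z=n$.

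Put $K=K_Y+\hC+\E$, and let $\Omega$ be the standard volume form of $\C^{n+1}$. A section $\eta$ of $dK$ gives a $d$-canonical form on $L^\times$,
$$
\eta\wedge(dz_0/z_0)^{d}=\varphi_\eta\,(\Omega/f_m)^d .
$$
Along a component of $\{f_m=0\}$ of multiplicity $e$, the function $\varphi_\eta$ has order at least $d(e-1)$. In particular it is a polynomial. Put $\tilde\eta=\varphi_\eta(\Omega/f)^d$. On $U_r$ we have
$$
\tilde\eta=\Big(\frac{H}{H+z^ku}\Big)^d\,\eta\wedge(dz/z)^d,
$$
and the first factor is a unit at the general point of each $E_b$. So $\tilde\eta$ is logarithmic. Its pole has order exactly $d$ along $E_0$ if $\eta\ne0$, and along $E_a$ if $\eta|_{\E_a}\ne0$. If $K$ is big, the ratios of sections of $dK$ include $n$ independent functions on $E_0=Y$ for a suitable $d$. Thus $E_0$ is essential.

Suppose that $K$ is ample and $a\ge1$. For a suitable $d\ge2$, choose sections $\eta_0,\dots,\eta_n$ that do not vanish identically on $\E_a$, such that $\eta_1/\eta_0,\dots,\eta_{n-1}/\eta_0$ are independent on $\E_a$ and $\eta_n$ vanishes on $\hC$. Then $f_m$ divides $\varphi_{\eta_n}$. For a component with $e\ge2$ this follows from $d(e-1)\ge e$. A component with $e=1$ is not contained in $\Sigma$, so its strict transform lies in $\hC$.

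The function $f_{m+k}/f_m=z^kg/H$ is regular at the general point of each $E_b$. Therefore $\zeta_n=\tilde\eta_nf_{m+k}/f_m$ is logarithmic. Put $\zeta_i=\tilde\eta_i$ for $i<n$. By transversality $g|_{\E_a}\neq0$, so $\zeta_n/\zeta_0$ is not constant on the general fiber of $E_a\cap U_r\to\E_a$. The claim applies.
\end{proof}

The second kind of forms needs no global positivity. The next lemma is the classical principle of Abhyankar and Nash that non-ruled divisors are essential, see \cite{IK}, applied after semistable reduction.

\begin{lemma}\label{nonruled}
Let $E'$ be an exceptional divisor of an embedded $\Q$-resolution of an isolated singularity in $\C^{n+1}$, $n\ge1$. If a smooth Zariski open subset of $F_{E'}$ has a non-zero square-integrable holomorphic $n$-form, then $E'$ is essential.
\end{lemma}

\begin{proof}
The form extends holomorphically to a smooth compactification of a component $F$ of $F_{E'}$ on which it is non-zero. Suppose that $E'$ is contracted in a second resolution. Take the semistable reductions $\widetilde X_1$ and $\widetilde X_2$ of the two resolutions with a common exponent. They are bimeromorphic $V$-manifolds, finite over the resolutions. So $F$ is dense in a prime divisor of $\widetilde X_1$ whose center on $\widetilde X_2$ has dimension less than $n$.

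Let $\mathbb B\to\widetilde X_2$ be a smooth chart around a point of this center. By Hironaka's theorem, after shrinking $\mathbb B$, the meromorphic map $\mathbb B\dashrightarrow\widetilde X_1$ becomes holomorphic after finitely many blow-ups with smooth centers. One of their exceptional divisors maps onto an open piece of $F$, and so it carries a non-zero holomorphic $n$-form. This is impossible, since it is bimeromorphic to a projective bundle with fibers of positive dimension.
\end{proof}

\begin{prop}\label{forms}
Suppose that $\varrho(\E_a)$ is a point $P$ with trivial isotropy, and define the cyclic cover $F_{\E_a}$ using the germ of $h$ at $P$. If $F_{\E_a}$ has a square-integrable holomorphic $(n-1)$-form that is not invariant under the deck group, then $E_a$ is essential.
\end{prop}

\begin{proof}
Transversality gives $g(P)\neq0$, and we may assume $g(P)=1$. Let $S$ be the open stratum of $\E_a$, and $N$ the degree of $h_S$ on the fibers of $N_S$. By Remark~\ref{st}, a dense open subset of $F_{E_a}$ is
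$$
\{z_0^m(h_S+z_0^k)=1\}\subset N_S\times\C^* .
$$
Scalar multiplication identifies $N_S$ with $(F_{\E_a}\times\C^*)/\mu_N$, where $\xi\cdot(y,\tau)=(\xi y,\xi^{-1}\tau)$. So this open set is $(F_{\E_a}\times\Gamma)/\mu_N$, with
$$
\Gamma=\{(\tau,z_0)\in(\C^*)^2\mid\tau^N=z_0^{-m}-z_0^k\}.
$$
By hypothesis there is a non-zero square-integrable form $\eta$ with $\xi^*\eta=\xi^i\eta$ and $0<i<N$. Put $\theta=\tau^{i-N}dz_0/z_0$. Then $\eta\wedge\theta$ is invariant.

With $\epsilon=1-i/N\in(0,1)$, the density of $|\theta|^2$ on the $z_0$-line is $|z_0^{-m}-z_0^k|^{-2\epsilon}|z_0|^{-2}$. It behaves like $|z_0|^{2m\epsilon-2}$ at $0$, like $|z_0|^{-2k\epsilon-2}$ at infinity, and like $|z_0-\zeta|^{-2\epsilon}$ at an $(m+k)$-th root of unity $\zeta$. Hence it is integrable, and Lemma~\ref{nonruled} applies.
\end{proof}

For plane curves we need the following facts. The second is a form of the Newton process, cf.~\cite{GGP}.

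\begin{lemma}\label{curves}
Let $h$ be a reduced singular plane curve germ.
\begin{enumerate}
\item A divisor $\E'$ over the origin is a rupture divisor if and only if the components of $F_{\E'}$ have positive genus.
\item If $h$ is not a node, it has an embedded $\Q$-resolution by weighted blow-ups whose divisors are exactly the rupture divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\E'$ is the divisor of the $(p,q)$-blow-up, $\gcd(p,q)=1$, at a smooth point of some model. Suppose that the initial form of $h$ there is, up to a constant,
$$
x^{e_0}y^{e_\infty}\prod_{i=1}^{j}(x^q-\gamma_iy^p)^{e_i},\qquad j\ge1,
$$
with distinct $\gamma_i\ne0$. Put $e=e_1+\dots+e_j$ and $N=pe_0+qe_\infty+pqe$. Then $F_{\E'}$ is birational to a level curve of this form, which is a cyclic cover of $\P^1$ of degree $N$. The numbers of points over $\gamma_i$, over $x=0$ and over $y=0$ are $\gcd(N,e_i)$, $\gcd(e_0,e_\infty+pe)$ and $\gcd(e_\infty,e_0+qe)$. Hence the cover is branched exactly at the following points:
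\begin{itemize}
\item each $\gamma_i$, unless $p=q=j=1$ and $e_0=e_\infty=0$;
\item $x=0$, unless $e_0=0$ and $q=1$;
\item $y=0$, unless $e_\infty=0$ and $p=1$.
\end{itemize}
The components of a cyclic cover of $\P^1$ have positive genus if and only if there are at least three branch points.

(1) Every divisor is created by an ordinary blow-up of an infinitely near point. Taking $p=q=1$ and general coordinates there, we see that the genus is positive if and only if the total transform has at least three tangent lines at that point. This says precisely that $\E'$ is a rupture divisor.

(2) At the origin, choose $y=0$ with maximal intersection number with $h$, possibly infinite, among the smooth curves tangent to a given tangent line of $h$. If $h$ has a second tangent line, choose $x=0$ in the same way. The Newton polygon has a compact edge, since $h$ is not a node.

An edge with $q>p$ gives a branch point at $x=0$. It cannot have $e_\infty=0$ and $p=j=1$, because the curve $x^q=\gamma_1y$ would contradict maximality. So it gives at least three branch points. Edges with $p\geq q$ occur only if there is a second tangent line. The case $p>q$ is then symmetric, and for $p=q$ one has $e_0,e_\infty>0$. Thus all the edges give rupture divisors.

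Extract these divisors one at a time. Each step is an adapted weighted blow-up at a torus-fixed point of the strict transform. Afterwards transversality can only fail at the points $\gamma_i$, which are smooth points of the underlying surface lying on one exceptional curve. At such a point, let $x=0$ be that curve. Choose $y=0$ with maximal intersection number with the strict transform among the smooth curves transversal to $x=0$. Now $e_0>0$ for every edge, so the same argument shows that all edges give rupture divisors. We repeat the process, and it stops because there are finitely many rupture divisors. All of them appear, by (1) and Lemma~\ref{nonruled}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2) and (3)]
If $\E_a$ is a rupture divisor, the compactification of $F_{\E_a}$ has a non-zero holomorphic $1$-form. It is not invariant, because $\E_a$ is rational. So $E_a$ is essential by Proposition~\ref{forms}.

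Let $\varrho'$ be the resolution of $\bC$ given by Lemma~\ref{curves}(2) at the singular points other than nodes, and by one weighted blow-up at each node $xy=0$. Theorem~\ref{A} lifts it to a resolution $\rho'$ of $(V,0)$. If $\E_a$ is not a rupture divisor, the weights at the nodes can be chosen so that $\E_a$ does not appear in $\varrho'$. The valuation of a lifted divisor restricts, on the function field of $\P^2$, to a positive multiple of the valuation of the divisor it lifts. That of $E_0$ restricts trivially. Hence $E_a$ does not appear in $\rho'$, which proves (2).

Under the hypotheses of (3), all the divisors of $\rho'$ are essential by (1) and (2).
\end{proof}

\begin{remark}
Some hypothesis is needed for $E_0$. The YLS $x^3+y^2z+z^{3+k}$ is weighted homogeneous, so it is resolved by the single blow-up with weights $(2k+6,3k+6,6)$. The only divisor is the lift of the rupture divisor of the cusp.
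\end{remark}

\section{The Characteristic Polynomial and the Jordan Form}\label{s5}

Assume that $\bD$ is transversal to $\varrho$. By finite determinacy we may take $f$ to be a polynomial. Preimages of $\bD$ are also denoted by $\bD$. With the notation of Remark~\ref{st}, put
$$
\Theta_S=\cl{R_S\setminus\{s+t=0\},\,s+t}-\cl{R_S,s}-\cl{\{s+t=0\}} .
$$
The function $s+t$ is homogeneous for a combination of the $\w$-action on $L^\times$ and of the scaling of one normal bundle. Put $\Sigma^\circ=\Sigma\setminus\bD$ and $\cl{f_m}=\cl{\{f_m\neq0\},f_m}$. By \eqref{blocks}, the next formula determines the Jordan form of the monodromy of $f$.

\begin{prop}\label{general}
With $S$ running over the strata of $\hC+\E$ contained in $\E$,
$$
\psi(f)=\cl{f_m}+(1-v^2)\cl{\bC\setminus\Sigma^\circ}+\cl{L^\times_{\Sigma^\circ},t}+\sum_S(-1)^{l(S)-1}\Theta_S .
$$
\end{prop}

\begin{proof}
We apply Proposition~\ref{DL} to $\rho$, cutting the strata according to Proposition~\ref{stepa}(3).

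\smallskip
(a) \emph{The part of $U_r$ over $Y\setminus\E$.} Only the zero section lies over the origin. It contributes $\cl{f_m}+(1-v^2)\cl{\bC\setminus\Sigma}$.

\smallskip
(b) \emph{The part of $U_r$ over a stratum $S\subset\E\setminus\hC$.} Put $l=l(S)$. By Remark~\ref{st}, the piece $z=0$ contributes $(-1)^l\cl{R_S,s}$. The piece $z\ne0$ contributes $(-1)^{l-1}\cl{R_S\setminus\{s+t=0\},s+t}$ outside $\hV$, and $(-1)^l\cl{\{s+t=0\}}$ on $\hV$. The sum is $(-1)^{l-1}\Theta_S$.

\smallskip
(c) \emph{The part of $U_r$ over a stratum $S\subset\E\cap\hC$.} Put $l=l(S)-1$. The piece $z=0$ lies in $\hV$ and contributes $(1-v^2)^{l+1}\cl S$. A point with $z\neq0$ lies in $\hV$ if $g=0$; otherwise the initial form of $f$ there is $t$. So the piece $z\ne0$ contributes
\begin{equation}\label{cylinder}
-(1-v^2)^{l+1}\cl{S\cap\bD}-(1-v^2)^l\cl{L^\times_{S\setminus\bD},t}.
\end{equation}
On the other hand, $h_S$ is linear in the normal coordinate of $\hC$, so this coordinate can be replaced by $s$. Thus $R_S$ is a $(\C^*)^l$-bundle over $L^\times_S\times\C^*$, with $s$ the second projection. Up to the factor $(v^2-1)^l$, the three classes in $\Theta_S$ are
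$$
\cl{L_S^\times}-\cl{L^\times_{S\setminus\bD},t},\qquad\cl{L^\times_S},\qquad(v^2-1)\cl{S\setminus\bD}.
$$
For the first one, allow $s=0$ and then subtract that locus. So the total contribution is again $(-1)^{l(S)-1}\Theta_S$.

\smallskip
(d) \emph{The sets $T_a$.} Let $S$ be the intersection of $Z_a$ with a stratum of the boundary of $Y_{a-1}$ lying on $l\ge0$ components. The vertices over $S$ lie on $l+1$ components of $E$, and they lie on $\hV$ exactly when $g=0$. The product of the punctured normal bundles of these components is described by non-zero values of $\sigma$, $z'$ and the $l$ boundary coordinates, modulo $\C^*$. By \eqref{lift} and $z_0=Mz$, it is a $(\C^*)^l$-bundle over $L_S^\times$, and the initial form of $f$ is $t$. Hence the vertices contribute the opposite of \eqref{cylinder}.

If $l\geq1$, the other points of $T_a$ over $S$ contribute \eqref{cylinder}, as in (c), and the two terms cancel. If $l=0$, these other points do not lie over the origin. As $a$ varies, the sets $S$ with $l=0$ form a partition of $\Sigma$. So the sets $T_a$ together contribute $(1-v^2)\cl{\Sigma\cap\bD}+\cl{L^\times_{\Sigma^\circ},t}$.

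\smallskip
Adding (a)--(d) gives the formula.
\end{proof}

From now on $n\geq2$, and $\Sigma=\Sing(\bC)$ is finite and disjoint from $\bD$; such a $\varrho$ exists for every weighted Yomdin-L\^e singularity by Remark~\ref{exists}. Put $P_{\alpha,\beta}=\sum_w\dim\Gr^W_w\cH_{\alpha,\beta}\,v^w$ and
$$
\Psi=(-1)^n\big(\cl{f_m}+(1-v^2)\cl\bC-1\big),\qquad
\varepsilon(\alpha,\beta)=\begin{cases}2&\text{if }\beta=1\text{ or }\alpha\beta=1,\\0&\text{if }\alpha=1\neq\beta,\\1&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{local}
One has $(-1)^n(\psi(f)-1)=\Psi+\sum_{\alpha,\beta}v^{\varepsilon(\alpha,\beta)}P_{\alpha,\beta}\,[\alpha\beta]$.
\end{lemma}

\begin{proof}
Now $t$ has no zeros on $R_S$. The two $\C^*$-actions mentioned above show that $\Phi_S=(s,t):R_S\to(\C^*)^2$ becomes a product after an isogeny of $(\C^*)^2$. Hence the compactly supported cohomology of its fibers splits, compatibly with weights, into terms $H^i_c(\Phi_S^{-1}(1,1))_{\alpha,\beta}\otimes\mathcal L_{\alpha,\beta}$. Here $\mathcal L_{\alpha,\beta}$ is the rank one local system of weight zero with monodromies $\alpha$ and $\beta$. Let $P^S_{\alpha,\beta}$ be the alternating sum of the weight polynomials of the first factors. Then
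$$
\Theta_S=\sum_{\alpha,\beta}P^S_{\alpha,\beta}\,(\chi_1-\chi_2-\chi_3),
$$
where $\chi_1,\chi_2,\chi_3$ are the classes of the compactly supported cohomology of $\mathcal L_{\alpha,\beta}$ on the curves $s+t=1$, $s=1$ and $s+t=0$ of $(\C^*)^2$.

The last two curves are copies of $\C^*$. So $\chi_2=(v^2-1)[\alpha]$ if $\beta=1$, and $\chi_3=v^2-1$ if $\alpha\beta=1$; otherwise they vanish. The first curve is $\P^1$ minus three points, with local monodromies $\alpha$, $\beta$ and $(\alpha\beta)^{-1}$. The monodromy of $s+t$ is realized by scalar multiplication, so it acts by $\alpha\beta$. There are three cases.
\begin{itemize}
\item No local monodromy is trivial. Then $H^1_c=H^1$ is pure of dimension one, and $\chi_1=-v[\alpha\beta]$.
\item Exactly one is trivial. Then $H^1_c$ is the stalk at that point, and $\chi_1=-[\alpha\beta]$.
\item All are trivial. Then $\chi_1=v^2-2$.
\end{itemize}
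In every case $\chi_1-\chi_2-\chi_3=-v^{\varepsilon(\alpha,\beta)}[\alpha\beta]$.

For $t_0\ne0$, the variety $G=\{f_{m+k}=t_0\}$ is \'etale over $\P^n_\w\setminus\bD$. So $\varrho$ pulls back to an embedded $\Q$-resolution of $f_m|_G$ at the points over $\Sigma$. The normal bundles of its strata are the spaces $R_S\cap\{t=t_0\}$, with initial form $s$. We apply Proposition~\ref{DL} to it. By the $\w$-action, this construction is locally trivial in $t_0$. So the cohomology groups and spectral sequences behind that proposition form local systems in $t_0\in\C^*$, and the formula holds separately for each eigenvalue $\beta$ of their monodromy. Thus
$$
\sum_S(-1)^{l(S)-1}P^S_{\alpha,\beta}=P^0_{\alpha,\beta}+(-1)^{n-1}P_{\alpha,\beta},
$$
where $P^0$ accounts for $H^0$ of the local Milnor fibers.

On $H^0$ the operator $A$ is trivial, and $B$ cyclically permutes the points of $G$ over each $P\in\Sigma$. If there are $N$ of them, the contribution of $P$ through $P^0$ to $\sum(-1)^{l(S)-1}\Theta_S$ is
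$$
-v^2-\sum_{\beta^N=1,\ \beta\neq1}[\beta]=(1-v^2)-\cl{L_P^\times,t}.
$$
Substituting in Proposition~\ref{general} gives the result.
\end{proof}

\begin{lemma}\label{global}
In the coefficient of $[\lambda]$ in $\Psi$, the part of degree greater than $n_\lambda$ is $-b_\lambda v^{n_\lambda+1}$.
\end{lemma}

\begin{proof}
We use the following fact. If a projective variety of pure dimension $d$ is a $V$-manifold outside a finite set, then its $H^i$ is pure of weight $i$ for $i>d$, since it agrees with intersection cohomology.

The critical locus of $f_m$ has dimension at most one. So the smooth affine variety $F=\{f_m=1\}$ is $(n-2)$-connected \cite{KM}. By duality, $H^i_c(F)=0$ unless $i\in\{n,n+1,2n\}$, and $\dim H_c^{n+1}(F)_\lambda=b_\lambda$.

Let $\lambda\ne1$. The coefficient is the weight polynomial of $H_c^n(F)_\lambda$ minus that of $H^{n+1}_c(F)_\lambda$. The first space has weights at most $n$. Let $\overline F=\{f_m=x_{n+1}^m\}\subset\P^{n+1}_{(\w,1)}$. The monodromy acts trivially on $\overline F\setminus F=\bC$. So the second space is $H^{n+1}(\overline F)_\lambda$, which is pure of weight $n+1$.

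Let $\lambda=1$. The invariant part of $H_c^*(F)$ is $H_c^*(\P^n_\w\setminus\bC)$. Since $(1-v^2)\cl{\P^n_\w}=1-v^{2n+2}$, the coefficient is
$$
(-1)^nv^2\big(\cl{\P^n_\w\setminus\bC}-v^{2n}\big).
$$
This is $v^2$ times the difference of the weight polynomials of $H^n_c$ and $H_c^{n+1}$ of $\P^n_\w\setminus\bC$. As $n\geq2$, the restriction $H^i(\P^n_\w)\to H^i(\bC)$ is injective for $i=n,n+1$. So these two groups are quotients of $H^{n-1}(\bC)$ and $H^n(\bC)$, respectively. The first has weights at most $n-1$, and the second is pure of weight $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Setting $v=1$ in Lemma~\ref{local} gives the characteristic polynomial.

For $j\ge2$, formula \eqref{blocks} only involves weights greater than $n_\lambda$. By Lemma~\ref{global}, $\Psi$ contributes $-\delta_{j,2}b_\lambda$ to it. The space $\cH_{\alpha,\beta}$ is a direct summand of a sum of vanishing cohomology groups in $n$ variables. So its weight filtration is the monodromy filtration of $A$ centered at $n_\alpha-1$. If $\alpha\beta=\lambda$, the definition of $\varepsilon$ gives
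$$
n_\alpha-1+\varepsilon(\alpha,\beta)=\begin{cases}n_\lambda&\text{if }\beta\ne1,\\ n_\lambda+1&\text{if }\beta=1.\end{cases}
$$
Hence $v^{\varepsilon(\alpha,\beta)}P_{\alpha,\beta}$ contributes $J_j(\alpha,\beta)$ to \eqref{blocks} in the first case, and $J_{j-1}(\lambda,1)$ in the second.
\end{proof}

The characteristic polynomial then determines the number of blocks of size one. Without weights, the result can be written with the local equations $h_P$ of $\bC$ at its singular points.

\begin{cor}
Let $\w=(1,\dots,1)$ and $j\ge2$. With $P$ running over $\Sing(\bC)$,
$$
J_j(f;\lambda)=\sum_P\ \sum_{\substack{\alpha^k=\lambda^{m+k}\\ \alpha\ne\lambda}}J_j(h_P;\alpha)+
\begin{cases}\displaystyle\sum_PJ_{j-1}(h_P;\lambda)-\delta_{j,2}\,b_\lambda&\text{if }\lambda^m=1,\\[3mm]0&\text{otherwise.}\end{cases}
$$
\end{cor}

\begin{proof}
The circle action on $\C^{n+1}$ gives $A^mB^{m+k}=1$. Over each $P$ there are $m+k$ points of $\{f_{m+k}=1\}$. They are permuted cyclically by $B$, and each carries a copy of the vanishing cohomology of $h_P$. So $J_j(\alpha,\beta)$ equals $\sum_PJ_j(h_P;\alpha)$ if $\alpha^m\beta^{m+k}=1$, and vanishes otherwise. For $\beta=\lambda/\alpha$ this condition reads $\alpha^k=\lambda^{m+k}$. Finally, $b_\lambda=0$ unless $\lambda^m=1$.
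\end{proof}

\end{document}
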